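\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\ca{{\mathcal A}}
\def\ce{{\mathcal E}}
\def\cf{{\mathcal F}}
\def\cm{{\mathcal M}}
\def\bc{{\mathbb C}}
\def\be{{\mathbb E}}
\def\bp{{\mathbb P}}
\def\br{{\mathbb R}}
\def\bz{{\mathbb Z}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\Ch}{Ch}

\begin{document}

\title{A critical dimension for noncommutative Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every $C^*$-algebra carrying a Dirichlet form with the Sobolev inequality of the noncommutative Sierpinski gasket is shown to be nuclear. This is a case of a general gap phenomenon. If the elements of degree $n$ in a filtered tracial $C^*$-algebra satisfy $\|x\|^2\le Kn^d\|x\|_2^2$ for some $d<3$, then the algebra has polynomial growth and is nuclear, and the number $3$ is optimal. Likewise, a symmetric quantum Markov semigroup of ultracontractive dimension $d<3$ obeys a polynomial Weyl bound and lives on an amenable algebra. In particular, no non-amenable group has a smaller degree of rapid decay than the free group. We also show that a noncommutative torus satisfies the Sobolev inequality of the gasket exactly when its rotation number is a Brjuno number.
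\end{abstract}
\maketitle

\section{Introduction}

The aim of this note is to prove that a noncommutative space of dimension less than three is amenable, when dimension is measured by a Sobolev inequality.

Our starting point is the noncommutative Sierpinski gasket of Cipriani, Guido, Isola and Sauvageot \cite{CGIS}. It is a $C^*$-algebra with a trace $\tau$ and a Dirichlet form $\ce$ such that
\begin{equation}\label{sob}
\|x\|^2\le K\big(\ce[x]+\tau(x^*x)\big)
\end{equation}
for all $x$ of finite energy. That algebra is also nuclear, and the proof in \cite{CGIS} uses its explicit finite-dimensional approximations. We show that nuclearity follows from \eqref{sob} alone, for any $C^*$-algebra, and so does a polynomial bound on the eigenvalue counting function of the Laplacian (Corollary \ref{cor:res}).

In fact \eqref{sob} says that the heat semigroup has dimension at most $2$, and the same conclusions hold for every symmetric quantum Markov semigroup of Feller type which satisfies
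$$
\|T_tx\|^2\le Kt^{-d/2}\,\tau(x^*x),\qquad 0<t\le1,
$$
for some $d<3$ (Theorems \ref{thm:weyl} and \ref{thm:nuc}). Discreteness of the spectrum is not assumed, and nothing is assumed about matrix amplifications of this inequality.

We prove a parallel statement for a filtration $(V_n)$ of a tracial $C^*$-algebra, and here the result is sharp. If
$$
\|x\|^2\le Kn^d\,\tau(x^*x),\qquad x\in V_n,
$$
for some $d<3$, then $\dim V_n$ grows polynomially and the algebra is nuclear (Theorem \ref{thm:filt}). The free group satisfies this inequality with $d=3$. As a consequence, the only infinite finitely generated groups whose degree of rapid decay is less than $3/2$ are the finite extensions of $\bz$ and $\bz^2$ (Corollary \ref{cor:groups}).

Finally, we show that \eqref{sob} does occur on simple algebras: the flat Dirichlet form of the irrational rotation algebra satisfies it if and only if the rotation number is a Brjuno number (Theorem \ref{thm:torus}).

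\medskip
In the commutative case, \eqref{sob} is the basic feature of the resistance forms on which Kigami's analysis on fractals is built \cite{Kig}, and eigenvalue bounds follow from it at once by evaluating at points. That argument has no noncommutative counterpart, and its conclusion is false for the noncommutative gasket (Example \ref{ex:gasket}). One can recover it by requiring completely bounded estimates, of the kind considered by Junge and Mei \cite{JM}. Without them, ultracontractivity in general gives no control of the spectrum: by Haagerup's inequality \cite{Haa}, the Poisson semigroup of the free group on infinitely many generators has dimension $6$, and its generator has eigenvalues of infinite multiplicity.

Amenability is known to follow from bounds on \emph{growth}. This was proved by Connes for finitely summable Fredholm modules \cite{Con}, by Kirchberg and Vaillant for filtrations \cite{KV}, and by Cipriani and Sauvageot for Dirichlet forms of subexponential spectral growth \cite{CS17}. These are the closest earlier results. What we add is that, in dimension less than three, the growth bound is automatic.

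For groups, polynomial comparison of the two norms is the rapid decay property of Haagerup and Jolissaint \cite{Haa,Jol}; its formulation for filtered $C^*$-algebras is taken from \cite{HKR}. Jolissaint showed that an amenable group with rapid decay has polynomial growth, and Nica \cite{Nica} that the degree of rapid decay of an infinite group is at least $1/2$. For non-amenable groups the lower bound $1$ can be deduced from Guivarc'h's theorem that they carry no random walk which is recurrent at its spectral radius (see \cite{Woe}). That theorem depends on positivity of coefficients, which has no meaning in a general $C^*$-algebra. To our knowledge the bound $3/2$ is new even for groups.

\medskip
Let us explain where the number three comes from. Suppose there are very many orthonormal elements of low degree, or of low energy. We form a Gaussian random combination $H$ of their pairwise products, and consider the resolvent $R$ of $H$ at distance $\eps$ above the spectrum. On one hand, $R$ is essentially a polynomial of degree $k\approx\eps^{-1/2}$ in the Gaussian variables, so its squared Gaussian gradient is on average at most $k\,\tau(R^2)$. On the other hand, the use of products makes the covariance positive definite, which forces the same quantity to be at least of order $\tau(R^2)^2$. Hence $\tau(R^2)$ is at most of order $k$, while $\|R\|^2\approx k^4$. The ratio is $k^3$.

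In other words, the spectral edge of $H$ is at least as soft as that of the semicircle law, up to logarithms. Gaussian series with operator coefficients, and the parameter $\sigma$ used below, are familiar from the work of Bandeira, Boedihardjo and van Handel \cite{BBH}, who compare them with free semicircular systems under a smallness condition on the covariance. No such comparison is available in our setting, and none is needed.

We conclude this introduction by saying what is not proved. For semigroups the optimal threshold lies between $3$ and $6$, and we do not determine it. We also make no claim of optimality for the growth exponents.

\section{Sobolev inequalities, classical and quantum}

\subsection{Two notions of dimension}

Throughout, $\cm$ is a von Neumann algebra with a faithful normal tracial state $\tau$, and $\ca\subset\cm$ is a weakly dense unital $C^*$-subalgebra. Every unital $C^*$-algebra with a faithful tracial state arises in this way. We write $\|x\|$ for the operator norm, $\|x\|_p=\tau(|x|^p)^{1/p}$, and $L^2=L^2(\cm,\tau)$.

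\begin{dfn}
A \emph{filtration} of $\ca$ is an increasing sequence of self-adjoint subspaces $V_n$, not necessarily finite-dimensional, such that $V_0=\bc1$, $V_mV_n\subset V_{m+n}$ and $\bigcup_nV_n$ is dense in $\ca$. It has \emph{dimension at most $d$} if, for some $K\ge1$,
\begin{equation}\label{rd}
\|x\|^2\le Kn^d\|x\|_2^2,\qquad x\in V_n,\ n\ge1.
\end{equation}
\end{dfn}

A \emph{symmetric Markov semigroup} is a weak$^*$-continuous semigroup $(T_t)$ of normal unital completely positive maps on $\cm$ such that $\tau(T_t(x)y)=\tau(xT_t(y))$. It extends to $L^2$ as $e^{-t\Delta}$ with $\Delta\ge0$, and
$$
\ce[x]=\|\Delta^{1/2}x\|_2^2=\lim_{t\downarrow0}\,t^{-1}\langle x,x-T_tx\rangle
$$
is the associated Dirichlet form \cite{DL,CS03}. Its domain is denoted by $\cf$. We let $N(\lambda)\in[1,\infty]$ be the dimension of the spectral subspace of $\Delta$ for the interval $[0,\lambda]$.

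\begin{dfn}
The semigroup has \emph{dimension at most $d$} if it maps $L^2$ into $\cm$ and, for some $K\ge1$,
\begin{equation}\label{ultra}
\|T_tx\|^2\le Kt^{-d/2}\|x\|_2^2,\qquad x\in L^2,\ 0<t\le1.
\end{equation}
It is \emph{Feller} on $\ca$ if $T_t\ca\subset\ca$ and $\|T_ta-a\|\to0$ as $t\to0$ for all $a\in\ca$. We call $\ce$ a \emph{resistance form} on $\ca$ if $\cf$ is a dense subspace of $\ca$ and \eqref{sob} holds on $\cf$.
\end{dfn}

\begin{lem}\label{lem:res}
The semigroup of a resistance form on $\ca$ is Feller on $\ca$ and has dimension at most $2$.
\end{lem}
\begin{proof}
We have $T_tL^2\subset\cf\subset\ca$. By \eqref{sob},
$$
\|T_tx\|^2\le K\sup_{u\ge0}(1+u)e^{-2tu}\,\|x\|_2^2\le2Kt^{-1}\|x\|_2^2,\qquad 0<t\le1.
$$
If $x\in\cf$, then $T_tx\to x$ in the form norm, hence in operator norm. By density this extends to $\ca$.
\end{proof}

\subsection{The classical case}

Let $\cm$ be commutative, and let $e_1,\dots,e_N$ be orthonormal elements on whose span $\|x\|^2\le\kappa\|x\|_2^2$. Then $\sum_i|e_i|^2\le\kappa$ at every point of the spectrum of $\cm$, and integration gives $N\le\kappa$. So \eqref{rd} implies $\dim V_n\le Kn^d$, and \eqref{ultra} implies $N(\lambda)=O(\lambda^{d/2})$, whatever $d$ is. In the same way, \eqref{sob} implies that $(1+\Delta)^{-1}$ has trace at most $K$. The next two examples show what goes wrong without commutativity.

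\begin{ex}\label{ex:gasket}
The energy of the noncommutative gasket is a resistance form \cite[\S4.3]{CGIS}. Fix a non-zero function $f$ of finite energy on the classical gasket which vanishes at the three boundary vertices. For $x\in M_3(\bc)^{\otimes n}$, the element $x\otimes f$ belongs to the noncommutative gasket \cite[\S3.1]{CGIS}, and
$$
\ce[x\otimes f]=(5/3)^n\tr(x^*x)\,\ce[f],\qquad \|x\otimes f\|_2^2=3^{-n}\tr(x^*x)\,\|f\|_2^2 .
$$
Hence $N(c\,5^n)\ge9^n$ with $c=\ce[f]/\|f\|_2^2$, and $(1+\Delta)^{-1}$ is not of trace class.
\end{ex}

\begin{ex}\label{ex:free}
Let $\ca$ be the reduced $C^*$-algebra of a free group on at least two generators, which is not nuclear. Haagerup \cite{Haa} proved that $\|x\|\le(k+1)\|x\|_2$ when $x$ is supported on words of length $k$, and that multiplication by $e^{-t|g|}$ defines a symmetric Markov semigroup. By the Cauchy--Schwarz inequality, the filtration by word length has dimension at most $3$, and this semigroup has dimension at most $6$. Both have exponential or infinite growth.
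\end{ex}

\section{The spectral edge of a Gaussian element}

\subsection{Positive families}

Let $x=(x_\alpha)$ be a finite family of self-adjoint elements of $\cm$, and let $g=(g_\alpha)$ be independent standard real Gaussian variables. We set
$$
Y(x)=\sum_\alpha g_\alpha x_\alpha,\qquad S(x)=\sum_\alpha x_\alpha^2,\qquad \sigma(x)^2=\sup_\varphi\sum_\alpha\varphi(x_\alpha)^2,
$$
where $\varphi$ runs over the states of $\cm$. Thus $\sigma(x)$ is the Lipschitz constant of $g\mapsto Y(x)$, from the Euclidean norm to the operator norm.

Three standard facts will be used. The first is Gaussian concentration \cite{Led}: a real $\sigma$-Lipschitz function $f$ of $g$ satisfies
\begin{equation}\label{conc}
\bp(f>\be f+u)\le e^{-u^2/2\sigma^2},\qquad u>0.
\end{equation}
The second is a consequence of the noncommutative Khintchine inequality \cite{PX}: for a universal constant $C$,
\begin{equation}\label{khin}
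\be\|Y(x)\|_p\le C\sqrt p\,\|S(x)\|^{1/2},\qquad 2\le p<\infty.
\end{equation}
The third concerns a polynomial $F(g)$ of degree at most $k$ with coefficients in a Hilbert space:
\begin{equation}\label{bern}
\sum_\alpha\be\|\partial_\alpha F\|^2\le k\,\be\|F\|^2 .
\end{equation}
Indeed, if $F=\sum_{j\le k}F_j$ is the expansion in Hermite polynomials, grouped by degree, the left side equals $\sum_jj\,\be\|F_j\|^2$.

\begin{dfn}
The family $x$ is \emph{positive} if the real symmetric bilinear form
$$
q(v,w)=\sum_\alpha\tau(vx_\alpha wx_\alpha)
$$
is positive semidefinite on the self-adjoint part of $\cm$.
\end{dfn}

Positive families are obtained by taking products.

\begin{lem}\label{lem:prod}
Let $e_1,\dots,e_N\in\cm$ be self-adjoint and orthonormal in $L^2$, with $\|u\|^2\le\kappa\|u\|_2^2$ on their span. Put $Z=\sum_ie_i^2$, and let $y$ be the family of the $2N^2$ elements $\operatorname{Re}(e_ie_j)$, $\operatorname{Im}(e_ie_j)$.
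\begin{enumerate}
\item $\tau(S(y))=\tau(Z^2)\ge N^2$.
\item For every unital completely positive map $\Psi$ on $\cm$, the family $\Psi y=(\Psi y_\alpha)$ is positive, and $\sigma(\Psi y)^2\le N\kappa^2$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $(e_ie_j)^*=e_je_i$, every complex bilinear map $B$ satisfies
$$
\sum_\alpha B(y_\alpha,y_\alpha)=\sum_{i,j}B(e_ie_j,e_je_i).
$$
$(1)$ We get $\tau(S(y))=\sum_{i,j}\tau(e_i^2e_j^2)=\tau(Z^2)\ge\tau(Z)^2=N^2$.

$(2)$ The matrix $Q=[\Psi(e_ie_j)]\in M_N(\cm)$ is positive. For self-adjoint $v$, so is $[v\Psi(e_ie_j)v]$. Therefore
$$
q(v,v)=\sum_{i,j}\tau\big(v\Psi(e_ie_j)v\Psi(e_je_i)\big)=(\tr\otimes\tau)\big((1\otimes v)Q(1\otimes v)Q\big)\ge0 .
$$
If $\varphi$ is a state and $\psi=\varphi\circ\Psi$, then $\sum_\alpha\varphi(\Psi y_\alpha)^2=\sum_{i,j}|\psi(e_ie_j)|^2$. The scalar matrix $[\psi(e_ie_j)]$ is positive, and its norm is at most $\kappa$ because $\psi(u^*u)\le\kappa\|u\|_2^2$ on the span of the $e_i$. So its squared Hilbert--Schmidt norm is at most $N\kappa^2$.
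\end{proof}

\subsection{The edge estimate}

The variance $S(x)$ need not be a scalar. In the next statement we add a multiple of it to $Y(x)$, in order to place the top of the spectrum where the variance is large.

\begin{prop}[Softness of the edge]\label{prop:edge}
There are universal constants $\eps_0,C>0$ with the following property. Let $0<\eps\le\eps_0$, and let $x$ be a positive family such that
$$
0<\theta:=\|S(x)\|\le1,\qquad\be\|Y(x)\|\le1,\qquad\sigma(x)^2\le\eps^3 .
$$
Put $H=Y(x)+8\theta^{-1}S(x)$ and $k=\lceil18\,\eps^{-1/2}\log(1/\eps)\rceil$. Then there are $z\in\br$ and a real polynomial $P$ of degree $k$ such that, with probability at least $1/2$,
\begin{enumerate}
\item $\eps\le z-\max\spec(H)\le3\eps$;
\item the resolvent $R=(z-H)^{-1}$ satisfies $\frac12R\le P(H)\le\frac32R$;
\item $\tau(R^2)\le Ck/\theta$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $Y,S,\sigma$ for $Y(x),S(x),\sigma(x)$, and put $\Lambda=\max\spec(H)$. Both $\Lambda$ and $\|Y\|$ are $\sigma$-Lipschitz functions of $g$. Since $|\Lambda-8|\le\|Y\|$, we have $7\le\be\Lambda\le9$. Set
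$$
b=\be\Lambda+\eps,\qquad z=b+\eps,\qquad\Omega=\{|\Lambda-\be\Lambda|\le\eps,\ \|Y\|\le2\}.
$$
By \eqref{conc}, $\bp(\Omega^c)\le3e^{-1/2\eps}$. On $\Omega$, property $(1)$ holds and $\spec(H)\subset[-b,b]$. Below, $\eps_0$ is decreased finitely many times.

\smallskip
\emph{Step 1: the polynomial.} Let $\Ch_m$ be the Chebyshev polynomial of the first kind of degree $m$, and put
$$
r(u)=\frac1{z-u},\qquad Q(u)=\frac{\Ch_{k+1}(u/b)}{\Ch_{k+1}(z/b)},\qquad P=(1-Q)\,r .
$$
Since $Q(z)=1$, $P$ is a polynomial of degree $k$. As $z/b\ge1+\eps/10$,
$$
\Ch_{k+1}(z/b)\ge\tfrac12\big(1+\sqrt{\eps/5}\big)^{k}\ge\tfrac12e^{k\sqrt\eps/3}\ge\eps^{-5}.
$$
On $[-b,b]$ we thus have $|Q|\le\eps^5$ and $|Q'|\le(k+1)^2\eps^5\le\eps^3$, while $1/21\le r\le1/\eps$. It follows that $\frac12r\le P\le\frac32r$ there, which gives $(2)$ on $\Omega$. It also follows that $|(Qr)'|\le2\eps^2$ on $[-b,b]$. The divided difference of $r$ is $r(u)r(v)\ge21^{-2}$, so the divided difference of $P$ satisfies
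\begin{equation}\label{divdiff}
P^{[1]}(u,v):=\frac{P(u)-P(v)}{u-v}\ge\frac12\,r(u)r(v),\qquad u,v\in[-b,b].
\end{equation}

\emph{Step 2: the gradient from above.} A polynomial of degree $k$ bounded by $2/\eps$ on $[-1,1]$ is bounded by $2\eps^{-1}(2|u|)^k$ for $|u|\ge1$. Hence, for all $g$,
$$
\|P(H)\|\le2\eps^{-1}(16+2\|Y\|)^k .
$$
By \eqref{conc}, $\be(16+2\|Y\|)^{4k}\le(Ck)^{2k}$. Since $k\log k=o(1/\eps)$, the Cauchy--Schwarz inequality gives
$$
\be\big[\|P(H)\|_2^2\,;\,\Omega^c\big]\le8\eps^{-2}(Ck)^ke^{-1/4\eps}\le1 .
$$
Put $\chi=\tau(R^2)$ on $\Omega$. The map $g\mapsto P(H)$ is an $L^2$-valued polynomial of degree at most $k$, so \eqref{bern} and $(2)$ yield
\begin{equation}\label{above}
\sum_\alpha\be\|\partial_\alpha P(H)\|_2^2\le k\big(\tfrac94\,\be[\chi\,;\Omega]+1\big).
\end{equation}

\emph{Step 3: the gradient from below.} Left and right multiplication by $H$ are commuting self-adjoint operators $L_H,R_H$ on $L^2$, and $\partial_\alpha P(H)=P^{[1]}(L_H,R_H)x_\alpha$. On $\Omega$, \eqref{divdiff} and the spectral theorem give $\|\partial_\alpha P(H)\|_2\ge\frac12\|Rx_\alpha R\|_2$. Put $X=\theta^{-1}\tau(SR^2)$. Since the family is positive, the Cauchy--Schwarz inequality applies to $q$, and
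$$
\sum_\alpha\|Rx_\alpha R\|_2^2=q(R^2,R^2)\ge\frac{q(R^2,1)^2}{q(1,1)}=\frac{\tau(SR^2)^2}{\tau(S)}\ge\theta X^2 .
$$
Therefore
\begin{equation}\label{below}
\sum_\alpha\|\partial_\alpha P(H)\|_2^2\ge\tfrac14\theta X^2\qquad\text{on }\Omega .
\end{equation}

\emph{Step 4: conclusion.} We have $8\theta^{-1}S=z-Y-R^{-1}$. On $\Omega$, moreover, $z-Y\ge5$, and so
$$
8X=\tau\big((z-Y)R^2\big)-\tau(R)\ge5\chi-\tfrac12(\chi+1).
$$
Hence $\chi\le2X+1$. Let $m=\be[X\,;\Omega]$. From \eqref{above} and \eqref{below},
$$
\tfrac14\theta m^2\le\tfrac14\theta\,\be[X^2;\Omega]\le k\big(\tfrac92m+\tfrac{13}4\big).
$$
As $k/\theta\ge1$, this gives $m\le31k/\theta$, and so $\be[\chi\,;\Omega]\le63k/\theta$. By Markov's inequality, $\chi\le252k/\theta$ on $\Omega$ outside a set of probability at most $1/4$. Since $\bp(\Omega^c)\le1/4$, the proof is complete.
\end{proof}

\begin{rem}
Positivity cannot be dropped. If $x_\alpha=n^{-1/2}\gamma_\alpha$, where $\gamma_1,\dots,\gamma_n$ are anticommuting self-adjoint unitaries, the other hypotheses hold for large $n$. But $Y(x)$ has only two spectral values, each of weight $1/2$, so $\tau(R^2)$ is of order $\eps^{-2}$.
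\end{rem}

\section{Filtrations of dimension less than three}

From now on $0<d<3$, and we set
$$
D(d)=\frac{2d(6-d)}{3-d}=2d+\frac{6d}{3-d}.
$$
Constants $C,C_1$ may depend on $K$, on $d$ and on the exponent $\beta$ fixed in each proof.

\begin{thm}\label{thm:filt}
Let $(V_n)$ be a filtration of $\ca$ of dimension at most $d<3$.
\begin{enumerate}
\item Each $V_n$ is finite-dimensional, and $\dim V_n=O(n^D)$ for every $D>D(d)$.
\item $\ca$ is nuclear.
\end{enumerate}
Both statements fail for $d=3$.
\end{thm}
\begin{proof}
$(1)$ Fix $\beta>2d/(3-d)$. For large $n$ put $\kappa=Kn^d$, $\eps=n^{-\beta}$ and $N=\lceil\kappa^2\eps^{-3}\rceil$. It is enough to show that $\dim V_n<N$ for all large $n$.

Otherwise $V_n$ contains $N$ orthonormal self-adjoint elements. Let $y$ be the family they define in Lemma \ref{lem:prod}. Its members lie in $V_{2n}$. Take $p=\lceil\log n\rceil$. Since $Y(y)^p\in V_{2np}$, \eqref{rd} gives
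$$
\|Y(y)\|\le\big(K(2np)^d\big)^{1/2p}\|Y(y)\|_{2p}\le C\|Y(y)\|_{2p}.
$$
By \eqref{khin}, there is $C_1\ge1$ such that
$$
\be\|Y(y)\|\le\rho:=C_1\sqrt p\,\|S(y)\|^{1/2}.
$$
Lemma \ref{lem:prod} shows that $\rho\ge N$, that $x=y/\rho$ is positive, and that $\sigma(x)^2\le\kappa^2/N\le\eps^3$. So Proposition \ref{prop:edge} applies to $x$, with $\theta^{-1}=C_1^2p$.

Choose $g$ for which its conclusions hold. Then $H\in V_{4n}$, so $P(H)\in V_{4nk}$, and
$$
\|P(H)\|\ge\frac1{6\eps},\qquad\|P(H)\|_2^2\le Ck\log n .
$$
Now \eqref{rd} gives $\eps^{-2}\le Cn^dk^{d+1}\log n$. Since $k\le C\eps^{-1/2}\log n$, we obtain
$$
1\le C\,n^{d-\beta(3-d)/2}(\log n)^5 .
$$
The exponent of $n$ is negative, so this is false for large $n$.

$(2)$ A unital $C^*$-algebra with a filtration by finite-dimensional subspaces of subexponential growth is nuclear \cite{KV}.

The last statement is Example \ref{ex:free}.
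\end{proof}

A filtration defines the operator $\mathsf D=\sum_nnP_n$ on $L^2$, where $P_n$ is the projection onto $\overline{V_n}\ominus\overline{V_{n-1}}$. Its commutators with the elements of $\bigcup_nV_n$ are bounded \cite{Con,OR}. In this language Theorem \ref{thm:filt} says that a Sobolev embedding implies finite summability.

\begin{cor}
If $\|x\|\le C\|(1+\mathsf D)^sx\|_2$ on $\bigcup_nV_n$ for some $s<3/2$, then $\mathsf D$ defines a finitely summable spectral triple on $\ca$, and $\ca$ is nuclear. \qed
\end{cor}

\begin{cor}\label{cor:groups}
Let $\Gamma$ be an infinite finitely generated group, with balls $B_n$. Suppose that, for some $s<3/2$,
$$
\|f\|_{C^*_r(\Gamma)}\le Cn^s\|f\|_2\qquad\text{whenever }\operatorname{supp}f\subset B_n,\ n\ge1.
$$
Then $\Gamma$ has a finite index subgroup isomorphic to $\bz$ or $\bz^2$. In particular, the degree of rapid decay of a non-amenable group is at least $3/2$.
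\end{cor}
\begin{proof}
By Theorem \ref{thm:filt}, $\Gamma$ has polynomial growth, hence is amenable. The indicator function of $B_n$ then has norm $|B_n|$ in $C^*_r(\Gamma)$, so $|B_n|\le C^2n^{2s}$ with $2s<3$. By Gromov's theorem \cite{Gro}, $\Gamma$ is virtually nilpotent. By Bass's formula \cite{Bass}, its degree of growth is an integer, and is at least $4$ unless $\Gamma$ is virtually abelian.
\end{proof}

\section{Dirichlet forms of dimension less than three}

In this section $(T_t)$ is a symmetric Markov semigroup satisfying \eqref{ultra} with $0<d<3$. The spectral subspaces of $\Delta$ are self-adjoint, since $T_t$ commutes with the involution. If $\lambda\ge1$ and $u$ lies in the spectral subspace for $[0,\lambda]$, then $u=T_{1/\lambda}(e^{\Delta/\lambda}u)$, so that
\begin{equation}\label{kappa}
\|u\|^2\le\kappa\|u\|_2^2,\qquad\kappa=e^2K\lambda^{d/2}.
\end{equation}
These subspaces do not form a filtration. We replace the degree of a product by an estimate on its energy, and the degree of $P(H)$ by a one-sided bound on the Laplacian of $H$.

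\subsection{The energy of products}

\begin{lem}\label{lem:energy}
Let $\lambda\ge1$ and let $N\le N(\lambda)$ be a positive integer. There are orthonormal self-adjoint elements $e_1,\dots,e_N$ in the spectral subspace for $[0,\lambda]$ such that the family $y$ of Lemma \ref{lem:prod} satisfies
$$
\sum_\alpha\ce[y_\alpha]\le5\lambda\sum_\alpha\|y_\alpha\|_2^2 .
$$
\end{lem}
\begin{proof}
Divide $[0,\lambda]$ into finitely many intervals of length at most $\eta$, and choose each $e_i$ in the spectral subspace of one of them. By \eqref{kappa}, $\|e_i\|\le\sqrt\kappa$ and $\|\Delta e_i-\lambda_ie_i\|\le\eta\sqrt\kappa$ for suitable $\lambda_i\in[0,\lambda]$.

Fix $t>0$. As in \cite{CS03}, give $\cm\odot\cm$ the positive semidefinite form
$$
\langle a\otimes b,a'\otimes b'\rangle=\tau\big(b^*T_t(a^*a')b'\big).
$$
Then $\|w\otimes1-1\otimes w\|^2=2\langle w,w-T_tw\rangle$ for $w\in\cm$. For self-adjoint $e$, put
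$$
\gamma(e)=T_t(e^2)-eT_t(e)-T_t(e)e+e^2 .
$$
If $f$ is self-adjoint too, expanding and using the symmetry of $T_t$ gives
$$
\|e\otimes f-1\otimes ef\|^2=\tau(f^2\gamma(e)),\qquad\|ef\otimes1-e\otimes f\|^2=\tau(e^2\gamma(f)).
$$
Hence $\langle ef,ef-T_t(ef)\rangle\le\tau(f^2\gamma(e))+\tau(e^2\gamma(f))$. With $Z=\sum_ie_i^2$, summation gives
$$
\sum_{i,j}\langle e_ie_j,e_ie_j-T_t(e_ie_j)\rangle\le2\sum_i\tau(Z\gamma(e_i)).
$$
Now
$$
\sum_i\gamma(e_i)=\sum_i\big(e_i(e_i-T_te_i)+(e_i-T_te_i)e_i\big)-(Z-T_tZ),
$$
and $\tau(Z(Z-T_tZ))\ge0$. Dividing by $t$ and letting $t\to0$, we find
$$
\sum_{i,j}\ce[e_ie_j]\le2\sum_i\tau\big(Z(e_i\Delta e_i+(\Delta e_i)e_i)\big)\le4\lambda\tau(Z^2)+4N^2\kappa\eta .
$$
The left side equals $\sum_\alpha\ce[y_\alpha]$, and $\sum_\alpha\|y_\alpha\|_2^2=\tau(Z^2)\ge N^2$. It remains to take $\eta\le\lambda/4\kappa$.
\end{proof}

\subsection{The eigenvalue bound}

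\begin{thm}\label{thm:weyl}
If a symmetric Markov semigroup has dimension at most $d<3$, its generator has compact resolvent, and $N(\lambda)=O(\lambda^{D/2})$ for every $D>D(d)$.
\end{thm}
\begin{proof}
Fix $\beta>d/(3-d)$. For large $\lambda$, let $\kappa$ be as in \eqref{kappa}, and put
$$
\eps=\lambda^{-\beta},\qquad N=\lceil e^{60}\kappa^2\eps^{-3}\rceil,\qquad\ell=\lceil\log\lambda\rceil,\qquad t=\frac1{\ell\lambda}.
$$
It is enough to show that $N(\lambda)<N$ for all large $\lambda$. Suppose not. Let $y$ be the family given by Lemma \ref{lem:energy}, and put $V=\sum_\alpha\|y_\alpha\|_2^2\ge N^2$.

\smallskip
\emph{Step 1: smoothing.} The map $G=t^{-1}\int_t^{2t}T_s\,ds$ is unital and completely positive. By \eqref{ultra}, $\|Gw\|^2\le C^\ell\|w\|_2^2$. Interpolating with $\|Gw\|\le\|w\|$, we get
\begin{equation}\label{interp}
\|Gw\|\le C\|w\|_{2\ell}.
\end{equation}
Moreover $(1-T_s)G=t^{-1}\int_0^sT_v(T_t-T_{2t})\,dv$, so that, as a map on $\cm$,
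\begin{equation}\label{lip}
\|(1-T_s)G\|_{\rm cb}\le2s/t,\qquad s>0.
\end{equation}
Put $S_j=S(G^jy)$. By the Kadison--Schwarz inequality, $\|S_j\|$ is non-increasing in $j$, and $\|S_1\|\le\sum_\alpha\|Gy_\alpha\|^2\le C^\ell V$.

On $L^2$, $G$ is a function of $\Delta$, and $G\ge e^{-2t\Delta}$. The sum of the spectral measures of the $y_\alpha$ has mass $V$ and mean at most $5\lambda$. By Jensen's inequality,
\begin{equation}\label{mass}
\|S_j\|\ge\tau(S_j)\ge Ve^{-20jt\lambda}\ge e^{-60}V,\qquad j\le3\ell .
\end{equation}
Thus $\|S_1\|\le C^\ell\|S_{2\ell+1}\|$, and there is an odd $j<2\ell$ with $\|S_j\|\le C\|S_{j+2}\|$. By \eqref{interp} and \eqref{khin}, there is $C_1\ge1$ such that the number $\rho=C_1\sqrt\ell\,\|S_{j+2}\|^{1/2}$ satisfies
$$
\be\|Y(G^{j+1}y)\|\le\rho,\qquad\|S_{j+1}\|^{1/2}\le\rho .
$$

\emph{Step 2: the Gaussian element.} Put $x'=G^{j+1}y/\rho$ and $x=Gx'$. Then
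$$
\be\|Y(x)\|\le\be\|Y(x')\|\le1,\qquad\|S(x')\|\le1,\qquad\theta=\|S(x)\|=\frac1{C_1^2\ell}.
$$
By Lemma \ref{lem:prod} and \eqref{mass}, $x$ is positive and
$$
\sigma(x)^2\le N\kappa^2/\rho^2\le e^{60}\kappa^2/N\le\eps^3 .
$$
So Proposition \ref{prop:edge} applies to $x$. Since $\bp(\|Y(x')\|\le3)\ge2/3$, we may choose $g$ such that its conclusions hold and $\|Y(x')\|\le3$.

\smallskip
\emph{Step 3: the heat flow does not destroy the edge.} By \eqref{lip}, $\|Y(x)-T_sY(x)\|\le6s/t$. Let $\xi$ be the column with entries $x_\alpha$, and $\xi_s$ the column with entries $T_sx_\alpha$. Both have norm at most $1$, and $\|\xi-\xi_s\|\le2s/t$ by \eqref{lip}. The Kadison--Schwarz inequality gives
$$
S(x)-T_sS(x)\le\xi^*\xi-\xi_s^*\xi_s\le4s/t .
$$
Hence $H-T_sH\le38s/(\theta t)$. With $s=\eps\theta t/38$ this reads $T_sH\ge H-\eps$.

Choi's inequality $T_s(a^{-1})\ge T_s(a)^{-1}$, valid for positive invertible $a$, now yields
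$$
T_sR\ge(z-T_sH)^{-1}\ge(z+\eps-H)^{-1}.
$$
So $\|T_sR\|\ge1/4\eps$. On the other hand, by \eqref{ultra} and Proposition \ref{prop:edge}\,$(3)$,
$$
\|T_sR\|^2\le Ks^{-d/2}\tau(R^2)\le C\,(\ell^2\lambda/\eps)^{d/2}\,\ell^2\eps^{-1/2}.
$$
Together these give $1\le C\lambda^{(d-\beta(3-d))/2}\,\ell^5$. The exponent of $\lambda$ is negative, so this is false for large $\lambda$.
\end{proof}

\subsection{Nuclearity}

\begin{thm}\label{thm:nuc}
Let $(T_t)$ be a symmetric Markov semigroup on $\cm$ of dimension at most $d<3$.
\begin{enumerate}
\item Each $T_t$, $t>0$, is a limit in norm of normal unital completely positive maps of finite rank. In particular $\cm$ is injective.
\item If the semigroup is Feller on $\ca$, then $\ca$ is nuclear.
\end{enumerate}
\end{thm}
\begin{proof}
$(1)$ By Theorem \ref{thm:weyl}, $L^2$ has an orthonormal basis of self-adjoint eigenvectors $\phi_i$ of $\Delta$, with eigenvalues $\lambda_i$, and we may take $\phi_0=1$. Put $c_i=\|\phi_i\|$. By Theorem \ref{thm:weyl} and \eqref{kappa}, $\sum_ie^{-t\lambda_i}c_i^2<\infty$. Hence $T_ta=\sum_ie^{-t\lambda_i}\tau(\phi_ia)\phi_i$, with convergence in norm, uniformly on the unit ball. Each map
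\begin{align*}
a\mapsto{}&c_i^2\tau(a)1-\tau(\phi_ia)\phi_i\\
&=\tfrac12\tau\big((c_i+\phi_i)a\big)(c_i-\phi_i)+\tfrac12\tau\big((c_i-\phi_i)a\big)(c_i+\phi_i)
\end{align*}
is completely positive. Put $\delta_n=\sum_{i>n}e^{-t\lambda_i}c_i^2$ and
$$
F_n(a)=\sum_{i\le n}e^{-t\lambda_i}\tau(\phi_ia)\phi_i+\delta_n\tau(a)1 .
$$
Then $F_n-T_t$ is completely positive, of norm $\delta_n$. So the maps $F_n/(1+\delta_n)$ are normal, unital, completely positive, of finite rank, and converge to $T_t$ in norm. Letting $t\to0$ shows that $\cm$ is semidiscrete, hence injective.

$(2)$ Since $\ca$ is dense in $L^2$ and invariant, \eqref{ultra} gives $T_tL^2\subset\ca$. So $\phi_i\in\ca$, and the maps above take values in $\ca$. By the Feller property, the identity of $\ca$ is a point-norm limit of unital completely positive maps of finite rank. This is equivalent to nuclearity \cite{CE}.
\end{proof}

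Together with Lemma \ref{lem:res}, the two theorems give the result announced at the beginning.

\begin{cor}\label{cor:res}
Let $\ce$ be a resistance form on $\ca$. Then $\ca$ is nuclear, $\Delta$ has compact resolvent, and $(1+\Delta)^{-s}$ is of trace class for every $s>8$. \qed
\end{cor}

\section{Resistance forms on noncommutative tori}

The noncommutative gasket has a separating family of finite-dimensional representations. We end by showing that resistance forms also exist on simple algebras, for an arithmetic reason.

For $\vartheta\in\br$, let $\ca_\vartheta$ be the universal $C^*$-algebra generated by unitaries $W^n$, $n\in\bz^2$, with
$$
W^nW^m=e^{\pi i\vartheta(n_1m_2-n_2m_1)}W^{n+m}.
$$
It carries the canonical trace and the flat Dirichlet form $\ce[\sum_nx_nW^n]=\sum_n|n|^2|x_n|^2$. For $\vartheta$ irrational, $\ca_\vartheta$ is simple. Let $\vartheta_j=p_j/q_j$ be the convergents of $\vartheta$. Recall that $\vartheta$ is a \emph{Brjuno number} if $\sum_jq_j^{-1}\log q_{j+1}<\infty$.

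\begin{lem}\label{lem:torus}
Let $\varphi$ be a state on $\ca_\vartheta$.
\begin{enumerate}
\item For every $\vartheta'$, there is a state $\varphi'$ on $\ca_{\vartheta'}$ with
$$
|\varphi'(W^n)|^2=e^{-\pi|\vartheta-\vartheta'||n|^2}|\varphi(W^n)|^2 .
$$
\item If $\vartheta=p/q$ in lowest terms, the sum of $|\varphi(W^n)|^2$ over any $q\times q$ square in $\bz^2$ is at most $q$, with equality when $\varphi$ is pure.
\end{enumerate}
\end{lem}
\begin{proof}
$(1)$ This is the tensor product device of \cite{HR}. Map $\ca_{\vartheta'}$ into $\ca_\vartheta\otimes\ca_{\vartheta'-\vartheta}$ by $W^n\mapsto W^n\otimes W^n$. On the second factor take the Fock state $W^n\mapsto e^{-\pi|\vartheta-\vartheta'||n|^2/2}$.

$(2)$ Irreducible representations have dimension $q$. In each of them, the $W^n$ with $n$ in a $q\times q$ square form an orthogonal basis of $M_q(\bc)$. Parseval's identity for a rank one projection gives the pure case, and convexity gives the rest.
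\end{proof}

\begin{thm}\label{thm:torus}
For $\vartheta$ irrational, the flat Dirichlet form is a resistance form on $\ca_\vartheta$ if and only if $\vartheta$ is a Brjuno number.
\end{thm}
\begin{proof}
The operator norm is equivalent to $\sup_\varphi|\varphi(\cdot)|$, and trigonometric polynomials are a form core. By duality, $\ce$ is a resistance form if and only if
$$
I=\sup_\varphi\sum_n\frac{|\varphi(W^n)|^2}{1+|n|^2}<\infty,
$$
where $\varphi$ runs over the states of $\ca_\vartheta$. Put $r_j=\sqrt{q_jq_{j+1}}$ and $h_j=\sum_{i\ge j}r_i^{-2}$. We have $|\vartheta_{j+1}-\vartheta_j|=r_j^{-2}$ and $|\vartheta-\vartheta_j|\le h_j\le2r_j^{-2}$. Also, the series $\sum_jq_j^{-1}(1+\log q_j)$ always converges.

Suppose that $\vartheta$ is a Brjuno number. Transfer a state $\varphi$ to $\ca_{\vartheta_j}$ by Lemma \ref{lem:torus}\,$(1)$, and apply part $(2)$. For $r\le r_j$ this gives
$$
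\sum_{|n|\le r}|\varphi(W^n)|^2\le C(q_j+r^2/q_j).
$$
Divide by $r^2$ and sum over the powers $r$ of $2$ in $(r_{j-1},r_j]$. The result is at most $C\big(q_{j-1}^{-1}+q_j^{-1}(1+\log q_{j+1})\big)$. Summing over $j$ gives $I<\infty$.

For the converse, set
$$
I_j=\max_\varphi\sum_{|n|<r_{j-1}}e^{-\pi h_j|n|^2}\frac{|\varphi(W^n)|^2}{1+|n|^2},
$$
where now $\varphi$ runs over the states of $\ca_{\vartheta_j}$. By Lemma \ref{lem:torus}\,$(1)$, $I\ge I_j$. By convexity, the maximum is attained at a pure state $\varphi$. Transfer it to $\ca_{\vartheta_{j+1}}$. Since $h_j=h_{j+1}+r_j^{-2}$, we get
$$
I_{j+1}\ge I_j+e^{-2\pi}\sum_{r_{j-1}\le|n|<r_j}\frac{|\varphi(W^n)|^2}{1+|n|^2}.
$$
As $r_{j-1}\le q_j$, the sum includes the annulus $q_j\le|n|<r_j$. Filling this annulus with $q_j\times q_j$ squares and using the equality in Lemma \ref{lem:torus}\,$(2)$, we obtain, for universal constants $c,C>0$,
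$$
I_{j+1}\ge I_j+\frac{c\log(q_{j+1}/q_j)-C}{q_j}.
$$
If $\vartheta$ is not a Brjuno number, then $I_j\to\infty$, and so $I=\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBH} A.~S. Bandeira, M.~T. Boedihardjo, R. van Handel. {\it Matrix concentration inequalities and free probability}, Invent. Math. {\bf 234} (2023), 419--487.

\bibitem{Bass} H. Bass. {\it The degree of polynomial growth of finitely generated nilpotent groups}, Proc. London Math. Soc. {\bf 25} (1972), 603--614.

\bibitem{CE} M.-D. Choi, E.~G. Effros. {\it Nuclear $C^*$-algebras and the approximation property}, Amer. J. Math. {\bf 100} (1978), 61--79.

\bibitem{CGIS} F. Cipriani, D. Guido, T. Isola, J.-L. Sauvageot. {\it A noncommutative Sierpinski gasket}, J. Funct. Anal. {\bf 283} (2022), 109609.

\bibitem{CS03} F. Cipriani, J.-L. Sauvageot. {\it Derivations as square roots of Dirichlet forms}, J. Funct. Anal. {\bf 201} (2003), 78--120.

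\bibitem{CS17} F. Cipriani, J.-L. Sauvageot. {\it Amenability and subexponential spectral growth rate of Dirichlet forms on von Neumann algebras}, Adv. Math. {\bf 322} (2017), 308--340.

\bibitem{Con} A. Connes. {\it Compact metric spaces, Fredholm modules, and hyperfiniteness}, Ergodic Theory Dynam. Systems {\bf 9} (1989), 207--220.

\bibitem{DL} E.~B. Davies, J.~M. Lindsay. {\it Non-commutative symmetric Markov semigroups}, Math. Z. {\bf 210} (1992), 379--411.

\bibitem{Gro} M. Gromov. {\it Groups of polynomial growth and expanding maps}, Publ. Math. IH\'ES {\bf 53} (1981), 53--78.

\bibitem{Haa} U. Haagerup. {\it An example of a nonnuclear $C^*$-algebra, which has the metric approximation property}, Invent. Math. {\bf 50} (1979), 279--293.

\bibitem{HR} U. Haagerup, M. R{\o}rdam. {\it Perturbations of the rotation $C^*$-algebras and of the Heisenberg commutation relation}, Duke Math. J. {\bf 77} (1995), 627--656.

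\bibitem{HKR} B. Hayes, S. Kunnawalkam Elayavalli, L. Robert. {\it Selfless reduced free product $C^*$-algebras}, arXiv:2505.13265.

\bibitem{Jol} P. Jolissaint. {\it Rapidly decreasing functions in reduced $C^*$-algebras of groups}, Trans. Amer. Math. Soc. {\bf 317} (1990), 167--196.

\bibitem{JM} M. Junge, T. Mei. {\it Noncommutative Riesz transforms -- a probabilistic approach}, Amer. J. Math. {\bf 132} (2010), 611--680.

\bibitem{Kig} J. Kigami. {\it Analysis on fractals}, Cambridge University Press, 2001.

\bibitem{KV} E. Kirchberg, G. Vaillant. {\it On $C^*$-algebras having subexponential, polynomial and linear growth}, Invent. Math. {\bf 108} (1992), 635--652.

\bibitem{Led} M. Ledoux. {\it The concentration of measure phenomenon}, American Mathematical Society, 2001.

\bibitem{Nica} B. Nica. {\it On the degree of rapid decay}, Proc. Amer. Math. Soc. {\bf 138} (2010), 2341--2347.

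\bibitem{OR} N. Ozawa, M.~A. Rieffel. {\it Hyperbolic group $C^*$-algebras and free-product $C^*$-algebras as compact quantum metric spaces}, Canad. J. Math. {\bf 57} (2005), 1056--1079.

\bibitem{PX} G. Pisier, Q. Xu. {\it Non-commutative $L^p$-spaces}, Handbook of the geometry of Banach spaces, Vol. 2, North-Holland, 2003, 1459--1517.

\bibitem{Woe} W. Woess. {\it Random walks on infinite graphs and groups}, Cambridge University Press, 2000.

\end{thebibliography}
\end{document}
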